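\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Cs}{C^\infty_{c,\sigma}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
\Large{\bf Energy decay for the inhomogeneous Navier--Stokes equations
in the plane with arbitrary bounded density}
\end{center}
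\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\footnotesize {\bf Abstract.}
We study the large time behavior of weak solutions to the inhomogeneous
incompressible Navier--Stokes equations in $\R^2$. The initial density
$\rho_0$ is any bounded nonnegative function, and the initial energy may be
large. We prove that the energy of all solutions relaxes exponentially if and
only if $\int_{|x|>R}\rho_0\,dx=O(1/\log R)$. For every density, the solution
is asymptotic to the linear Stokes flow with coefficient $\rho_0$, which
extends Wiegner's theorem to flows with vacuum. Two-sided decay estimates
follow. For instance, if $\rho_0\asymp|x|^{-\alpha}$ at infinity and the initial
momentum is localized with nonzero integral, then the energy is of exact order
$t^{-1}$ for $0\le\alpha<2$ and $t^{-1/2}$ for $\alpha=2$.}
\end{quote}

\section{Introduction}

We study the Cauchy problem for the inhomogeneous incompressible
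Navier--Stokes equations
\begin{equation}\label{ins}
\begin{cases}
\pa_t\rho+\Div(\rho u)=0,\quad \Div u=0, & x\in\R^2,\ t>0,\\
\pa_t(\rho u)+\Div(\rho u\otimes u)-\Delta u+\nabla p=0, & x\in\R^2,\ t>0,\\
\rho(x,0)=\rho_0(x),\quad (\rho u)(x,0)=\rho_0(x)u_0(x), & x\in\R^2.
\end{cases}
\end{equation}
The only standing assumption on the measurable function $\rho_0$ is
\begin{equation}\label{ass}
0\le\rho_0\le1,\qquad M:=\int_{\R^2}\rho_0\,dx\in(0,\infty].
\end{equation}
The viscosity and the upper bound of $\rho_0$ have been normalized by scaling.
We take $u_0$ in the closure $H$ of $\Cs$ in $L^2(\R^2,\rho_0\,dx)$, where $\Cs$
is the space of smooth solenoidal fields with compact support. By
Proposition \ref{dense} below, $H$ contains every solenoidal $u_0$ with
$\sqrt{\rho_0}u_0,\nabla u_0\in L^2$. The norm of $L^2(\R^2)$ is denoted by
$\|\cdot\|$, and the energy by
\[
E(t)=\int_{\R^2}\rho(x,t)|u(x,t)|^2\,dx .
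\]

\begin{definition}\label{def}
Let $\rho:[0,\infty)\to L^\infty(\R^2)$ be weakly-$*$ continuous with
$0\le\rho\le1$ and $\rho(0)=\rho_0$, and let
$u\in L^2_{\rm loc}([0,\infty);H^1_{\rm loc}(\R^2))$. We put $u(0)=u_0$. The
pair $(\rho,u)$ is a \emph{weak solution} if the first line of \eqref{ins} holds
in distributions, and there is a set $\cT\subset[0,\infty)$ of full measure,
containing $0$, such that
\begin{gather}
\label{weak}
\Big[\int_{\R^2}\rho u\cdot\phi\,dx\Big]_s^t
=\int_s^t\!\!\int_{\R^2}\Big(\rho u\cdot(u\cdot\nabla\phi)-\nabla u:\nabla\phi\Big)\,dx\,d\tau,
\\
\label{energy}
E(t)+2\int_s^t\|\nabla u(\tau)\|^2\,d\tau\le E(s)
\end{gather}
for all $s<t$ in $\cT$ and $\phi\in\Cs$. Statements which are pointwise in time
refer to $t\in\cT$.
\end{definition}

Our aim is to determine how the decay of the energy depends on the distribution
of the mass at spatial infinity.

For constant density, algebraic decay was obtained by Schonbek \cite{Sch} with
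the Fourier splitting method, and Wiegner \cite{Wie} showed that the solution
is approximated by the heat flow with the same initial value. For densities
bounded away from zero, algebraic decay estimates in $\R^2$ can be found in
Huang--Paicu \cite{HP}, Chemin--Zhang \cite{CZ} and Liu \cite{Liu}.

In the presence of vacuum, weak solutions were constructed by Lions \cite{Lio}
under conditions on $\rho_0$ at infinity. For densities with a finite moment,
global strong solutions in $\R^2$ are due to L\"u--Shi--Zhong \cite{LSZ} and,
without regularity of $\rho_0$, to Prange--Tan \cite{PT}.
Hao--Shao--Wei--Zhang \cite{HSWZ,HSWZ2} then proved existence for every
bounded density and $u_0\in H^1$ or $L^2$. The estimates of \cite{LSZ,HSWZ}
include $\|\nabla u(t)\|=O(t^{-1/2})$, but they give no decay of $E(t)$.

Vacuum at infinity can make the decay much faster than that of the heat
equation. In $\R^3$, He--Li--L\"u \cite{HLL} proved exponential decay of small
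solutions with $\rho_0\in L^{3/2}$. This relies on the Sobolev inequality,
which fails in the plane. In $\R^2$, exponential relaxation to a uniform
translation was shown by \v{S}kondri\'c--Violini \cite{SV} for a bounded patch
surrounded by vacuum. It was recently extended by Fan--L\"u--Wang \cite{FLW} to
densities with $(1+|x|^2)\rho_0\in L^1$.

To our knowledge, neither the threshold for exponential decay nor the behavior
of the energy between these two regimes has been determined. This includes the
model case $\rho_0\asymp|x|^{-\alpha}$, $0<\alpha\le2$, where the density tends
to zero and the mass is infinite. Here $f\asymp g$ means $C^{-1}g\le f\le Cg$.

To state the results, we define the limit velocity and the relative energy by
\[
u_\infty=\begin{cases}M^{-1}\int_{\R^2}\rho_0u_0\,dx&\text{if }M<\infty,\\
0&\text{if }M=\infty,\end{cases}
\qquad
\cE(t)=\int_{\R^2}\rho(x,t)|u(x,t)-u_\infty|^2\,dx .
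\]
The first theorem identifies the threshold.

\begin{theorem}\label{main1}
Assume \eqref{ass}. For every $u_0\in H$ there is a weak solution, and every
weak solution satisfies $\cE(t)\to0$ as $t\to\infty$. Moreover, the following
alternative holds.
\begin{itemize}
\item[\bf (i)] If
\begin{equation}\label{tail}
\sup_{R\ge2}\ (\log R)\int_{|x|>R}\rho_0\,dx<\infty,
\end{equation}
then every weak solution satisfies $\cE(t)\le\cE(0)e^{-ct}$, where $c>0$
depends only on $\rho_0$ and $\cE(0)$.
\item[\bf (ii)] Suppose that \eqref{tail} fails, and let $\ep$ be any positive
nonincreasing function on $[0,\infty)$ tending to $0$. Then there is $u_0\in H$
for which every weak solution satisfies
$\limsup_{t\to\infty}\cE(t)/\ep(t)=\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
Condition \eqref{tail} holds if $\rho_0\log(2+|x|)\in L^1$, but it does not
follow from $M<\infty$. At the level of the energy, it replaces the second
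moment condition of \cite{FLW} by the optimal one. Under their assumptions, the
authors of \cite{FLW} also obtain decay in stronger norms and convergence of the
flow map, which we do not discuss.
\end{remark}

Next we compare \eqref{ins} with the linear Stokes system in which the density
is frozen:
\begin{equation}\label{stokes}
\rho_0(x)\pa_tv-\Delta v+\nabla q=0,\qquad\Div v=0,\qquad v(0)=u_0.
\end{equation}
Its solution is $v(t)=e^{-tA}u_0$, where $A$ is the nonnegative selfadjoint
operator in $H$ defined in Section \ref{semigroup}. We put
\[
\cE_L(t)=\int_{\R^2}\rho_0|v(t)-u_\infty|^2\,dx,\qquad
\omega(t)=\frac1t\Big(1+\int_0^t\cE_L(s)\,ds\Big).
\]
Both functions tend to $0$ by the spectral theorem.

\begin{theorem}\label{main2}
Assume \eqref{ass}, and let $(\rho,u)$ be a weak solution with $u_0\in H$. Then
there is a constant $C$, depending on the solution, such that for $t\ge1$,
\begin{gather}
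\label{diff1}
\int_{\R^2}\rho(x,t)\,|u(x,t)-v(x-tu_\infty,t)|^2\,dx\le C\omega(t)^{3/2},
\\
\label{diff2}
\big|\cE(t)^{1/2}-\cE_L(t)^{1/2}\big|\le C\omega(t)^{3/4}.
\end{gather}
In addition, as $T\to\infty$,
\begin{equation}\label{diff3}
\int_0^T|\cE(t)-\cE_L(t)|\,dt=O(1)+o\Big(\int_0^T\cE_L(t)\,dt\Big).
\end{equation}
\end{theorem}

\begin{remark}
If $\cE_L(t)\asymp t^{-\beta}$ with $0<\beta<3/2$, then \eqref{diff2} gives
$\cE(t)/\cE_L(t)\to1$. We do not claim that the exponent $3/4$ is optimal; for
constant density the error in \cite{Wie} is smaller.
\end{remark}

For localized data the rate can be read off from the mass function
$m(R)=\int_{|x|<R}\rho_0\,dx$.

\begin{theorem}\label{main3}
Assume \eqref{ass} with $M=\infty$. Let $u_0\in H$ satisfy, for some $\gamma>2$,
\begin{equation}\label{local}
\int_{\R^2}|\rho_0u_0|^2(1+|x|)^\gamma\,dx<\infty,\qquad
P:=\int_{\R^2}\rho_0u_0\,dx\ne0 .
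\end{equation}
Define $R(T)>1$ by $m(R(T))\log R(T)=T$. Then every weak solution satisfies
\[
\int_0^TE(t)\,dt\asymp\log R(T)\qquad\text{for large }T.
\]
\end{theorem}

For densities of power type we obtain the following more precise statement.

\begin{corollary}\label{coro}
Assume \eqref{ass} and $\rho_0(x)\asymp|x|^{-\alpha}$ for large $|x|$, and let
$u_0\in H$ satisfy \eqref{local}. Then every weak solution satisfies, for large
$t$,
\[
E(t)\asymp t^{-1}\ \ (0\le\alpha<2),\qquad
E(t)\asymp t^{-1/2}\ \ (\alpha=2),\qquad
E(t)=\frac{|P|^2}M+O(e^{-ct})\ \ (\alpha>2).
\]
In the case $0\le\alpha<2$ one also has
\begin{equation}\label{const}
\int_0^TE(t)\,dt=\frac{|P|^2}{8\pi(2-\alpha)}\log T+O(1).
\end{equation}
\end{corollary}

\begin{remark}
The transition at $\alpha=2$ is resolved by the densities
$\rho_0\asymp|x|^{-2}(\log|x|)^{-\beta}$. They satisfy \eqref{tail} exactly when
$\beta\ge2$. For $\beta<1$, Theorem \ref{main3} and the monotonicity of $E$ give
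$E(t)\asymp t^{-(1-\beta)/(2-\beta)}$.
\end{remark}

\begin{remark}
Let us explain the method. We use solutions of \eqref{stokes}, run backward in
time, as multipliers for \eqref{ins}. The main error comes from replacing
$\rho(t)$ by $\rho_0$. These two weights may have disjoint supports.
Nevertheless,
\[
\Big|\,\|\sqrt{\rho(t)}f\|-\|\sqrt{\rho_0}f\|\,\Big|
\le C\Big(\int_0^tE(s)^{1/2}\,ds\Big)^{1/2}\|\nabla f\| .
\]
Once $E(t)\to0$ is known, the right-hand side is $o(t^{1/2})\|\nabla f\|$, which
is small in the parabolic scaling. The other difficulty is that the multipliers
need not decay at infinity. That they are admissible for every $\rho_0$ follows
from the density theorem in Section \ref{density}.
\end{remark}

Section 2 deals with the function spaces and the semigroup $e^{-tA}$. In
Section 3 we prove the decay of the energy and Theorem \ref{main1} (i).
Theorem \ref{main2} is proved in Section 4. The remaining assertions on decay
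rates are derived in Section 5, and weak solutions are constructed in the
Appendix.

\section{Preliminaries}

Integrals without a domain are taken over $\R^2$. We write $B_R=B(0,R)$, and
$f_U$ denotes the Lebesgue mean of $f$ over $U$. We also put
\[
(f,g)_t=\int\rho(t)f\cdot g\,dx,\qquad |f|_t=(f,f)_t^{1/2}.
\]
Only the case $t=0$ occurs in this section.

\subsection{Weighted inequalities and solenoidal cut-off fields}

\begin{lemma}\label{trud}
Let $U$ be a disc of radius $r$ or the annulus $B_{2r}\setminus\overline{B_r}$,
and let $\mu=\int_U\rho_0\,dx$. Then for $f\in H^1(U)$,
\begin{align}
\label{tr1}
\int_U\rho_0|f-f_U|^2\,dx&\le C\big(1+\mu\log(e+r)\big)\|\nabla f\|_{L^2(U)}^2,\\
\label{tr2}
\mu|f_U|^2&\le2\int_U\rho_0|f|^2\,dx+C\big(1+\mu\log(e+r)\big)\|\nabla f\|_{L^2(U)}^2,
\end{align}
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Assume $\mu>0$ and $\|\nabla f\|_{L^2(U)}=1$. Trudinger's inequality gives
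$\int_U\exp(c|f-f_U|^2)\,dx\le Cr^2$. By Jensen's inequality for the measure
$\mu^{-1}\rho_0\,dx$, the left-hand side of \eqref{tr1} is at most
$c^{-1}\mu\log(Cr^2/\mu)$. Since $\mu\log(1/\mu)\le1$, we get \eqref{tr1}, and
\eqref{tr2} follows.
\end{proof}

We define
\[
V=\{f\in H^1_{\rm loc}(\R^2;\R^2)\;;\;\Div f=0,\ \|\nabla f\|^2+|f|_0^2<\infty\},
\qquad
V^\infty=\{f\in V\;;\;\nabla f\in L^\infty\},
\]
with their natural norms. By \eqref{tr2}, $V$ is a Hilbert space continuously
embedded in $H^1_{\rm loc}$. It contains the nonzero constants if and only if
$M<\infty$.

Let $x^\perp=(-x_2,x_1)$ and $\nabla^\perp=(-\pa_2,\pa_1)$. Let $b\in\R^2$, and
let $f\in C^\infty(\R)$ be constant near $-\infty$ and zero near $+\infty$. Then
$\Phi[f,b]:=\nabla^\perp\big(f(\log|x|)\,b\cdot x^\perp\big)$ belongs to $\Cs$.
With $f,f',f''$ evaluated at $\log|x|$, we have
\begin{equation}\label{Phi}
\Phi=fb+f'\frac{(b\cdot x^\perp)x^\perp}{|x|^2},\qquad
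\curl\Phi=(f''+2f')\frac{b\cdot x^\perp}{|x|^2},\qquad
\|\nabla\Phi\|^2=\pi|b|^2\int_\R(f''+2f')^2\,ds .
\end{equation}
Fix a smooth $\eta$ with $\eta=1$ on $(-\infty,\frac12]$ and $\eta=0$ on
$[1,\infty)$. For $R\ge e$, the field $\phi_{R,b}=\Phi[\eta(\cdot/\log R),b]$
satisfies
\begin{equation}\label{cut}
\phi_{R,b}=b\ \text{ in }B_{\sqrt R},\quad
\phi_{R,b}=0\ \text{ outside }B_R,\quad
|\phi_{R,b}|\le C|b|,\quad
\|\nabla\phi_{R,b}\|^2\le\frac{C|b|^2}{\log R}.
\end{equation}

\subsection{Density of compactly supported solenoidal fields}\label{density}

Solenoidal fields of finite energy in an unbounded domain cannot always be
approximated by compactly supported ones (Heywood \cite{Hey}). We show that no
such obstruction is produced by a bounded weight in the plane.

\begin{proposition}\label{dense}
Under \eqref{ass}, $\Cs$ is dense in $V$.
\end{proposition}

\begin{proof}
Let $w\in V$ be orthogonal to $\Cs$. We have to show that
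$F:=|\nabla w|^2+\rho_0|w|^2\in L^1$ vanishes. By de Rham's theorem there is
$p\in L^2_{\rm loc}$ such that
\begin{equation}\label{brink}
\int(\nabla w:\nabla\phi+\rho_0w\cdot\phi)\,dx=\int p\Div\phi\,dx
\end{equation}
for every compactly supported $\phi\in H^1$. We will test this equation with
$\chi w$, where the cut-off function $\chi$ is built from a local average of the
pressure.

\smallskip\noindent
{\bf Step 1: a covering.}
Define $r(x)>0$ by
\[
\log(e+r(x))\int_{B(x,r(x))}\rho_0\,dy=1 .
\]
The function $r$ is $1$-Lipschitz by inclusion of discs, and $r\ge1/2$ because
$\rho_0\le1$. Choose a maximal disjoint family of discs $B(x_i,r_i/40)$,
$i\ge1$, with $r_i=r(x_i)$. The discs $B(x_i,r_i/16)$ then cover $\R^2$. Put
$U_i=B(x_i,r_i/2)$ and $S_i=B(x_i,r_i/8)$. If $U_i\cap U_j\ne\emptyset$, then
$r_j\le3r_i$. Hence each $U_i$ meets at most $n_0$ of the $U_j$, where $n_0$ is
an absolute constant. Take a partition of unity $0\le\zeta_i\in C_c^\infty(S_i)$
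with $|\nabla\zeta_i|\le C/r_i$, and set
\[
d_i=\Big(\int_{U_i}F\,dx\Big)^{1/2},\qquad h_i=r_i^{-1}\|w\|_{L^2(B(x_i,r_i))}.
\]
Since $(d_i)\in\ell^2$, there is a positive sequence $(a_i)\in\ell^2$ such that
$a_i\ge d_i$, and $a_j\le2n_0a_i$ whenever $U_i\cap U_j\ne\emptyset$. Indeed, the
incidence matrix $\mathcal N$ of the $U_i$ has norm at most $n_0$ on $\ell^2$,
and one can apply $\sum_{k\ge0}(2n_0)^{-k}\mathcal N^k$ to $(d_i+2^{-i})$.

By \eqref{tr2} and the Poincar\'e inequality,
$h_i^2\le C\log(e+r_i)\int_{B(x_i,r_i)}F\,dx$. For fixed $k\ge1$, the discs
$B(x_i,r_i)$ with $e^{k-2}\le r_i<e^{k-1}$ have uniformly bounded overlap. The
sum of $h_i^2$ over these indices is therefore at most $Ck$. For $K\ge1$ put
$\gamma_i=\min\{1,e^{2K}/r_i\}$. Then $\sum_i\gamma_i^2h_i^2\le CK^2$, and for
every $n$,
\[
\frac1K\sum_i\gamma_ia_ih_i\le\frac1K\sum_{i\le n}a_ih_i+C\Big(\sum_{i>n}a_i^2\Big)^{1/2}.
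\]
Consequently,
\begin{equation}\label{small}
\lim_{K\to\infty}\frac1K\sum_i\gamma_ia_ih_i=0 .
\end{equation}

\smallskip\noindent
{\bf Step 2: the averaged pressure.}
For $\phi\in H_0^1(U_i)$, the definition of $r_i$, \eqref{tr1} and the Poincar\'e
inequality give $|\phi|_0\le C\|\nabla\phi\|$. Let $p_i=p_{U_i}$. By
Bogovskii's theorem there is $\phi\in H^1_0(U_i)$ with $\Div\phi=p-p_i$ and
$\|\nabla\phi\|\le C\|p-p_i\|_{L^2(U_i)}$. Inserting it in \eqref{brink}, we find
\[
\|p-p_i\|_{L^2(U_i)}\le Ca_i .
\]
If $S_i\cap S_j\neq\emptyset$, then $U_i\cap U_j$ contains a disc of radius
$r_i/12$, and so $|p_i-p_j|\le Ca_i/r_i$. Define
\[
\bar p=\sum_i\zeta_ip_i,\qquad\sigma=\sum_i\zeta_i\frac{a_i}{r_i}>0 .
\]
Then
\begin{equation}\label{pbar}
\|p-\bar p\|_{L^2(S_i)}\le Ca_i,\qquad\text{and}\qquad
\sigma\asymp\frac{a_i}{r_i},\quad
|\nabla\bar p|+|\nabla\sigma|\le\frac{C\sigma}{r_i}\quad\text{on }S_i .
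\end{equation}
In particular, $\sigma(x)\to0$ as $|x|\to\infty$, and $\nabla\bar p\in L^2$.
Since
\[
\int_0^\infty\Big(\osc_{|x|=R}\bar p\Big)^2\frac{dR}R\le2\pi\|\nabla\bar p\|^2,
\]
there are arbitrarily large circles on which $\bar p$ has arbitrarily small
oscillation. Given $K$, we can thus choose $R\ge K$, and subtract the same
constant from $p$ and $\bar p$, so that
\[
q:=(\bar p^2+\sigma^2)^{1/2}<e^{-2K}\qquad\text{on }\pa B_R .
\]
The constant depends on $K$, but it affects neither \eqref{brink} nor
\eqref{pbar}.

\smallskip\noindent
{\bf Step 3: the cut-off.}
Let $\theta(s)=\min\{1,(2+K^{-1}\log s)_+\}$ and
$\Theta(s)=\int_0^s\tau\theta'(\tau)\,d\tau$. Both vanish for $s\le e^{-2K}$, and
$0\le\theta'(s)\le(Ks)^{-1}$, $0\le\Theta(s)\le s/K$. Define
\[
\chi=\theta(q),\qquad Y=\Theta(q)\,\bar p/q\qquad\text{in }B_R,
\]
and extend them by zero to Lipschitz functions on $\R^2$. In $B_R$ we have the
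cancellation
\[
\bar p\nabla\chi-\nabla Y=-\Theta(q)\nabla\Big(\frac{\bar p}q\Big)
=-\Theta(q)\frac{\sigma^2\nabla\bar p-\bar p\sigma\nabla\sigma}{q^3}.
\]
On $S_i\cap\{q>e^{-2K}\}$ we have $\sigma/q\le C\gamma_i$. Hence \eqref{pbar}
implies
\[
|\nabla\chi|\le\frac{C\gamma_i}{Kr_i},\qquad
|\bar p\nabla\chi-\nabla Y|\le\frac{C\gamma_ia_i}{Kr_i^2}\qquad\text{on }S_i .
\]
Take $\phi=\chi w$ in \eqref{brink}, and use $\int w\cdot\nabla Y\,dx=0$. This
gives
\[
\int\chi F\,dx
\le\int\big(|\nabla w|+|p-\bar p|\big)|w||\nabla\chi|\,dx
+\int|w|\,|\bar p\nabla\chi-\nabla Y|\,dx
\le\frac CK\sum_i\gamma_ia_ih_i .
\]
Since $q\ge\sigma>0$ and $\sigma$ does not depend on $K$, for each $x$ we have
$\chi(x)=1$ when $K$ is large. Fatou's lemma and \eqref{small} yield $F=0$.
\end{proof}

\subsection{The Stokes semigroup with coefficient $\rho_0$}\label{semigroup}

By Proposition \ref{dense}, restriction to $\{\rho_0>0\}$ maps $V$ onto a dense
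subspace of $H$. Let $V_1$ be the orthogonal complement in $V$ of the kernel of
this map. The kernel and $V_1$ are also orthogonal for the Dirichlet integral.
The Dirichlet integral with domain $V_1$ is a densely defined closed form in
$H$, and we let $A$ be the associated selfadjoint operator. Elements of $D(A)$
are identified with their representatives in $V_1$. Then
\begin{equation}\label{form}
\int\nabla f:\nabla\phi\,dx=(Af,\phi)_0,\qquad|A^{1/2}\phi|_0\le\|\nabla\phi\|
\qquad(f\in D(A),\ \phi\in V).
\end{equation}
The kernel of $A$ consists of the constants in $V$. Thus $u_\infty$ is the
orthogonal projection of $u_0$ onto $\ker A$.

The proof of the next Lipschitz bound follows the pointwise gradient estimate
in \cite[Section 3]{HSWZ}.

\begin{lemma}\label{smooth}
Let $f\in H$ and $w(t)=e^{-tA}f$. Then $w\in C^1((0,\infty);V^\infty)$, and
\[
|w(t)|_0+t^{1/2}\|\nabla w(t)\|+t|Aw(t)|_0+t^{3/2}\|\nabla Aw(t)\|
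+t\|\nabla w(t)\|_\infty\le C|f|_0 .
\]
\end{lemma}

\begin{proof}
The first four terms are bounded by the spectral theorem. Put $g=Aw(t)$. Let $B$
be any disc of radius $r=t^{1/2}$, and let $\mu=\int_B\rho_0\,dx$. By
\eqref{form}, $w(t)$ solves the stationary Stokes system with force $\rho_0g$.
Let $w_1$ be the convolution of ${\bf 1}_B\rho_0g$ with the Stokes fundamental
solution, whose gradient is $O(|x|^{-1})$. Since $\rho_0\le1$, rearrangement
gives $\int_B\rho_0(y)|x-y|^{-1}dy\le C\mu^{1/2}$. Therefore
\[
|\nabla w_1(x)|\le C\int_B\frac{\rho_0|g|}{|x-y|}\,dy
\le Cr^{1/2}\|g-g_B\|_{L^4(B)}+C\mu^{1/2}|g_B|
\le C\big(r\|\nabla g\|+|g|_0\big),
\]
where we used $\mu^{1/2}|g_B|\le|g|_0+\|g-g_B\|_{L^2(B)}$. The difference
$w(t)-w_1$ is biharmonic in $B$. On the concentric disc of radius $r/2$, its
gradient is thus bounded by $Cr^{-1}\|\nabla(w(t)-w_1)\|_{L^2(B)}$. Hence
\[
\|\nabla w(t)\|_\infty\le C\big(r^{-1}\|\nabla w(t)\|+|g|_0+r\|\nabla g\|\big)\le Ct^{-1}|f|_0 .
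\]
So $e^{-\tau A}:H\to V^\infty$ is bounded for $\tau>0$. The differentiability
follows from $w(t)=e^{-\tau A}w(t-\tau)$.
\end{proof}

\section{Energy estimates}

In this section and the next, $(\rho,u)$ is a weak solution, and
\[
D(t)=\int_0^tE(s)^{1/2}\,ds .
\]
We denote by $f_\lambda$ the standard mollification of $f$ at scale $\lambda>0$.
It satisfies
\begin{equation}\label{moll}
\|f-f_\lambda\|\le\lambda\|\nabla f\|,\qquad
\|\nabla f_\lambda\|\le\|\nabla f\|,\qquad
\|\nabla f_\lambda\|_\infty\le C\lambda^{-1}\|\nabla f\| .
\end{equation}

\subsection{Comparison of the weights $\rho(t)$ and $\rho_0$}

The following lemma uses only the continuity equation, $0\le\rho\le1$ and the
boundedness of $E$. Inequality \eqref{lip} is essentially
\cite[Lemma 2.1]{HSWZ}.

\begin{lemma}\label{transport}
Let $s,t\ge0$. The following assertions hold with absolute constants.
\begin{itemize}
\item[\bf (i)] For every Lipschitz function $f$,
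\begin{equation}\label{lip}
|f|_t\le|f|_s+|D(t)-D(s)|\,\|\nabla f\|_\infty .
\end{equation}
If $f,g$ are Lipschitz and $|f|_0,|g|_0<\infty$, then
\begin{equation}\label{prod}
(f,g)_t-(f,g)_s=\int_s^t\!\!\int\rho u\cdot\nabla(f\cdot g)\,dx\,d\tau .
\end{equation}
\item[\bf (ii)] If $\nabla f\in L^2$, then
$|f|_t\le|f|_s+C|D(t)-D(s)|^{1/2}\|\nabla f\|$.
\item[\bf (iii)] If $f,g\in V$ and $\lambda=D(t)^{1/2}$, then
\[
|(f,g)_t-(f,g)_0|\le C\lambda\Big(\|\nabla f\|\,|g|_0+|f|_t\|\nabla g\|
+\lambda\|\nabla f\|\,\|\nabla g\|\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
{\bf (i)} For compactly supported $f$, the continuity equation gives
$\big|\frac d{dt}|f|_t^2\big|\le2E^{1/2}\|\nabla f\|_\infty|f|_t$, and hence
\eqref{lip}. In general, apply this to $\min\{|f|,L(n-|x|)_+\}$ with
$L>\|\nabla f\|_\infty$, and let first $n\to\infty$ and then
$L\downarrow\|\nabla f\|_\infty$. To prove \eqref{prod}, test the continuity
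equation with $\xi(x/R)f\cdot g$, where $\xi\in C_c^\infty(B_2)$ equals $1$ on
$B_1$. Since $|f|\le CR$ on $B_{2R}$, the term containing $\nabla\xi$ is at most
$C\int_s^tE^{1/2}\|\sqrt\rho g\|_{L^2(|x|>R)}\,d\tau$, which tends to $0$.

{\bf (ii)} By \eqref{lip} for $f_\lambda$ and \eqref{moll},
\[
|f|_t\le|f|_s+\big(2\lambda+C\lambda^{-1}|D(t)-D(s)|\big)\|\nabla f\| .
\]
It remains to optimize in $\lambda$.

{\bf (iii)} If $\lambda=0$, then $\rho(t)=\rho_0$. Otherwise put
$N_f=|f|_t+\lambda\|\nabla f\|$ and $N_g=|g|_0+\lambda\|\nabla g\|$. For
$0\le s\le t$, (ii) and \eqref{moll} give $|f|_s+|f_\lambda|_s\le CN_f$ and
$|g|_s+|g_\lambda|_s\le CN_g$. Thus
\[
|(f,g)_s-(f_\lambda,g_\lambda)_s|\le C\lambda\big(\|\nabla f\|N_g+N_f\|\nabla g\|\big).
\]
By \eqref{prod}, \eqref{moll} and $D(t)\lambda^{-1}=\lambda$, the same bound holds
for $|(f_\lambda,g_\lambda)_t-(f_\lambda,g_\lambda)_0|$.
\end{proof}

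By (ii), $u(t)\in V$ for almost every $t$. We remove a null set from $\cT$ so that
this holds for all positive $t\in\cT$.

\begin{lemma}\label{test}
Let $s<t$ belong to $\cT$, and let $\phi\in C^1([s,t];V^\infty)$. Then
\[
(u(t),\phi(t))_t-(u(s),\phi(s))_s
=\int_s^t\Big((u,\pa_\tau\phi+u\cdot\nabla\phi)_\tau-\int\nabla u:\nabla\phi\,dx\Big)\,d\tau .
\]
\end{lemma}

\begin{proof}
First let $\phi$ be independent of time. By Proposition \ref{dense} there are
$\phi^n\in\Cs$ converging to $\phi$ in $V$. By \eqref{moll},
$\phi^n_\lambda\to\phi_\lambda$ in $V^\infty$. Lemma \ref{transport} (ii) allows us
to pass to the limit in \eqref{weak}, which thus holds for $\phi_\lambda$. As
$\lambda\to0$, we have $\phi_\lambda-\phi\to0$ in $H^1$, and
$\nabla\phi_\lambda\to\nabla\phi$ boundedly almost everywhere. So \eqref{weak} holds
for $\phi$. The general case follows from
$\phi(\tau)=\phi(s)+\int_s^\tau\phi'$ and Fubini's theorem.
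\end{proof}

If $M<\infty$, we can take constants in \eqref{prod} and Lemma \ref{test}, so mass
and momentum are conserved. The pair
$\big(\rho(x+tu_\infty,t),\,u(x+tu_\infty,t)-u_\infty\big)$ is then a weak solution
with initial velocity $u_0-u_\infty$ and energy $\cE=E-M|u_\infty|^2$. Also,
$e^{-tA}u_\infty=u_\infty$. Therefore, until the end of Section 4, \emph{we assume
without loss of generality that $u_\infty=0$}. Then $\cE=E$, and $u_0$ is
orthogonal in $H$ to the constants in $V$.

\subsection{Decay without a rate}

\begin{proposition}\label{zero}
One has $E(t)\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Since $\|\nabla u\|^2$ is integrable in time, there are $t_n\in\cT$ with
$t_n\to\infty$ and $\ep_n:=t_n^{1/2}\|\nabla u(t_n)\|\to0$. Let $\phi_n\in V^\infty$
be the mollification of $u(t_n)$ at scale $t_n^{1/2}$. By \eqref{moll},
\[
\|\phi_n-u(t_n)\|+t_n^{1/2}\|\nabla\phi_n\|+t_n\|\nabla\phi_n\|_\infty\le C\ep_n .
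\]
Lemma \ref{test} on $[0,t_n]$ and \eqref{energy} now give
$E(t_n)=(u_0,\phi_n)_0+O(\ep_n)$. By \eqref{lip} and $D(t_n)\le t_nE(0)^{1/2}$, the
sequence $\phi_n$ is bounded in $V$. Its weak limit points are constants, because
$\|\nabla\phi_n\|\to0$. Hence $(u_0,\phi_n)_0\to0$, and the assertion follows from
the monotonicity of $E$.
\end{proof}

\subsection{Exponential decay under the condition \eqref{tail}}

In the variable $\log|x|$, \eqref{tail} is Muckenhoupt's condition \cite{Muc} for
the weighted Hardy inequality. The boundedness of $\rho_0$ takes care of
nonradial functions.

\begin{lemma}\label{poincare}
If \eqref{tail} holds, then $|f-f_{B_2}|_0\le C\|\nabla f\|$ for all $f\in V$.
\end{lemma}

\begin{proof}
Let $\Omega_0=B_2$ and $\Omega_k=B_{2^{k+1}}\setminus\overline{B_{2^k}}$ for
$k\ge1$, and put $\mu_k=\int_{\Omega_k}\rho_0\,dx$. By \eqref{tail},
$\sum_{j\ge k}\mu_j\le C/k$. In particular \eqref{tr1} gives
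\[
\sum_k\int_{\Omega_k}\rho_0|f-f_{\Omega_k}|^2\,dx\le C\|\nabla f\|^2 .
\]
Put $\delta_k=|f_{\Omega_k}-f_{\Omega_{k-1}}|$ and $s_k=\delta_1+\dots+\delta_k$.
The Poincar\'e inequality gives $\sum\delta_k^2\le C\|\nabla f\|^2$. By the discrete
Hardy inequality $\sum(s_k/k)^2\le4\sum\delta_k^2$,
\[
\sum_{k\ge1}\mu_k|f_{\Omega_k}-f_{B_2}|^2
\le\sum_{k\ge1}(s_k^2-s_{k-1}^2)\sum_{j\ge k}\mu_j
\le C\sum_{k\ge1}\delta_k\frac{s_k}k\le C\|\nabla f\|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1} (i)]
Here $M<\infty$ and $\int\rho u\,dx=0$. By Lemma \ref{transport} (ii) and
Lemma \ref{poincare},
\[
E(t)\le|u(t)-u(t)_{B_2}|_t^2\le c_0^{-1}(1+D(t))\|\nabla u(t)\|^2,
\]
where $c_0>0$ depends only on $\rho_0$. Extend $E$ from $\cT$ to a nonincreasing
function. Then \eqref{energy} gives $E'\le-2c_0E/(1+D)$ almost everywhere, and so
$(E^{1/2})'\le-c_0(\log(1+D))'$. These inequalities can be integrated because $E$
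is nonincreasing. The second gives $1+D(t)\le\exp(E(0)^{1/2}/c_0)$. The first then
gives the assertion with $c=2c_0\exp(-E(0)^{1/2}/c_0)$.
\end{proof}

\section{Comparison with the Stokes flow}

Recall that $u_\infty=0$. We put
\[
z=u-v,\qquad Z(t)=|z(t)|_t^2,\qquad
\kappa(t)=\frac1t\Big(1+\int_0^t(E+\cE_L)\,ds\Big).
\]
The function $\kappa$ is nonincreasing, $t\kappa(t)$ is nondecreasing, and
$\kappa(t)\to0$ by Proposition \ref{zero}. From \eqref{energy} and Schwarz's
inequality we get
\begin{equation}\label{basic}
E(t)\le\kappa(t),\qquad
2\int_0^ts\|\nabla u(s)\|^2\,ds\le t\kappa(t),\qquad
D(s)^2\le st\kappa(t)\quad(0\le s\le t).
\end{equation}
Since $\cE_L(t/2)\le2\kappa(t)$, Lemma \ref{smooth} with $f=v(t/2)$ gives, at time
$t$,
\begin{equation}\label{vest}
|v|_0+t^{1/2}\|\nabla v\|+t|\pa_tv|_0+t^{3/2}\|\nabla\pa_tv\|+t\|\nabla v\|_\infty
\le C\kappa(t)^{1/2}.
\end{equation}

We use the spectral form of Schonbek's splitting argument, as in
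Borchers--Miyakawa \cite{BM}. The next lemma replaces the usual estimate of the
low Fourier modes.

\begin{lemma}\label{split}
There is $t_0\in\cT$, $t_0\ge1$, such that
\[
Z(t)\le\frac t8\|\nabla z(t)\|^2+C\kappa(t)^{3/2},\qquad t\ge t_0 .
\]
\end{lemma}

\begin{proof}
Fix $t\ge1$, and write $\kappa=\kappa(t)$ and $\tau=t/64$. For $f\in H$ with
$|f|_0=1$, put $w(s)=e^{-(t+\tau-s)A}f$. By Lemma \ref{smooth}, for $0\le s\le t$,
\[
|w|_0+t^{1/2}\|\nabla w\|+t|\pa_sw|_0+t^{3/2}\|\nabla\pa_sw\|+t\|\nabla w\|_\infty\le C .
\]
By \eqref{form}, $\int\nabla u:\nabla w\,dx=(u,\pa_sw)_0$. Moreover,
$(u_0,w(0))_0=(v(t),w(t))_0$. Lemma \ref{test} therefore yields
\begin{align*}
(e^{-\tau A}z(t),f)_0
&=\big[(u(t),w(t))_0-(u(t),w(t))_t\big]
+\int_0^t\big[(u,\pa_sw)_s-(u,\pa_sw)_0\big]\,ds\\
&\quad+\int_0^t(u,u\cdot\nabla w)_s\,ds
=:J_1+J_2+J_3 .
\end{align*}
We have $|J_3|\le C\kappa$. Note that $D(t)\le t\kappa^{1/2}\le Ct$. By
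Lemma \ref{transport} (iii), \eqref{basic} and \eqref{vest},
\[
|J_1|\le C\kappa^{1/4}\big(t^{1/2}\|\nabla u(t)\|+E(t)^{1/2}\big)
\le C\kappa^{1/4}t^{1/2}\|\nabla z(t)\|+C\kappa^{3/4}.
\]
The same lemma and \eqref{basic} give
\begin{align*}
|J_2|&\le C\int_0^tD(s)^{1/2}\big(t^{-1}\|\nabla u(s)\|+t^{-3/2}E(s)^{1/2}\big)\,ds\\
&\le\frac Ct\Big(\int_0^t\frac{D(s)}s\,ds\Big)^{1/2}
\Big(\int_0^ts\|\nabla u(s)\|^2\,ds\Big)^{1/2}+C\Big(\frac{D(t)}t\Big)^{3/2}
\le C\kappa^{3/4}.
\end{align*}
Taking the supremum over $f$, we obtain a bound for $|e^{-\tau A}z(t)|_0$. On the
other hand, $|(1-e^{-\tau A})z|_0\le\tau^{1/2}\|\nabla z\|$ by \eqref{form}. Together
with Lemma \ref{transport} (ii), this shows
\[
Z(t)^{1/2}\le\Big(\frac18+C\kappa^{1/4}\Big)t^{1/2}\|\nabla z(t)\|+C\kappa^{3/4}.
\]
We choose $t_0$ so that $C\kappa(t_0)^{1/4}\le1/8$, and take squares.
\end{proof}

\begin{lemma}\label{relative}
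The inequality
\[
Z'+\frac32\|\nabla z\|^2\le\frac Zt+\frac{C\kappa^{3/2}}t
\]
holds after integration between any two points of $\cT\cap[1,\infty)$.
\end{lemma}

\begin{proof}
Write $Z=E-2(u,v)_t+|v|_t^2$. Since $v\in C^1((0,\infty);V^\infty)$, Lemma \ref{test}
and \eqref{prod} give, in the integrated sense,
\[
\frac d{dt}(u,v)_t=(u,\pa_tv+u\cdot\nabla v)_t-\int\nabla u:\nabla v\,dx,\qquad
\frac d{dt}|v|_t^2=2(v,\pa_tv+u\cdot\nabla v)_t .
\]
By \eqref{form}, $\int\nabla v:\nabla z\,dx=-(z,\pa_tv)_0$. Combining these identities
with \eqref{energy}, we find
\[
Z'+2\|\nabla z\|^2\le2\big[(z,\pa_tv)_0-(z,\pa_tv)_t\big]-2(z,u\cdot\nabla v)_t .
\]
By Lemma \ref{transport} (iii), \eqref{basic} and \eqref{vest}, the right-hand side is
at most
\[
C\kappa^{3/4}\big(t^{-1/2}\|\nabla z\|+t^{-1}Z^{1/2}\big).
\]
Young's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
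Lemmas \ref{split} and \ref{relative} imply $Z'+3Z/t\le C\kappa^{3/2}/t$ for
$t\ge t_0$. On $\cT\cap[t_0,\infty)$, $Z$ is the sum of a nonincreasing function and
a locally absolutely continuous one. We may thus multiply by $t^3$ and integrate.
Since $t^2\kappa^{3/2}$ is nondecreasing,
\[
t^3Z(t)\le t_0^3Z(t_0)+Ct^3\kappa(t)^{3/2}.
\]
We have $\kappa\ge1/t$, and $Z$ is bounded on $[1,t_0]$ by \eqref{lip} and
\eqref{vest}. Hence $Z\le C\kappa^{3/2}$ for $t\ge1$. Using \eqref{lip} again, we get
\[
|E^{1/2}-\cE_L^{1/2}|\le Z^{1/2}+D\|\nabla v\|_\infty\le C\kappa^{3/4},
\qquad|E-\cE_L|\le C\kappa^{5/4}.
\]
It remains to replace $\kappa$ by $\omega$. Put $I(T)=T\kappa(T)$, and let $\ep>0$.
For $t\le T$ we have $\kappa(t)\le I(T)/t$, and $\kappa(t)\le\ep$ for large $t$.
Therefore
\[
\int_0^T|E-\cE_L|\,dt
\le C_\ep+C\int_0^\infty\min\Big\{\ep,\frac{I(T)}t\Big\}^{5/4}dt
\le C_\ep+5C\ep^{1/4}I(T),
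\]
where $C$ does not depend on $\ep$. For small $\ep$ this gives
$I(T)\le C+2\int_0^T\cE_L\,dt+\frac12I(T)$, that is, $\kappa\le C\omega$. Thus
\eqref{diff1} and \eqref{diff2} hold. Since $\ep$ is arbitrary, the last display also
proves \eqref{diff3}.
\end{proof}

\section{Decay rates}

By \eqref{diff3}, every weak solution satisfies
\begin{equation}\label{equiv}
1+\int_0^T\cE\,dt\asymp1+\int_0^T\cE_L\,dt,\qquad T>0 .
\end{equation}
What remains is to analyze the linear problem.

\subsection{Arbitrarily slow decay}

\begin{proof}[Proof of Theorem \ref{main1} (ii)]
We claim that the spectrum of $A$ on $H_0=(\ker A)^\perp$ contains $0$. Fix a unit
vector $b$. If $M=\infty$, then $H_0=H$, and \eqref{cut} gives
$\|\nabla\phi_{R,b}\|/|\phi_{R,b}|_0\to0$. If $M<\infty$, choose the constant $c_R$ so
that $\phi=\phi_{R,b}-c_R\in H_0$. Then $|\phi|\ge1/2$ either throughout $B_{\sqrt R}$
or throughout the complement of $B_R$. For large $R$ it follows that
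\[
\frac{\|\nabla\phi\|^2}{|\phi|_0^2}\le C\Big((\log R)\int_{|x|>R}\rho_0\,dx\Big)^{-1}.
\]
This tends to $0$ along a sequence, and the claim follows from \eqref{form}.

By the claim, the map $f\mapsto e^{-tA}f$ from $H_0$ to $L^2(0,T;H)$ has norm
$T^{1/2}$. Put $N(T)=1+\int_0^T\ep\,dt=o(T)$. The uniform boundedness principle gives
$u_0\in H_0$ for which $N(T)^{-1}\int_0^T\cE_L\,dt$ is unbounded. By \eqref{equiv}, no
weak solution with this initial value satisfies $\cE(t)=O(\ep(t))$.
\end{proof}

\subsection{Localized momentum}

Assume $M=\infty$ and \eqref{local}. Let $V_T$ be the space $V$ with the norm
$\|\phi\|_{V_T}^2=\|\nabla\phi\|^2+T^{-1}|\phi|_0^2$. By \eqref{form}, the functional
$\phi\mapsto(u_0,\phi)_0$ is represented in $V_T$ by $g_T=(A+T^{-1})^{-1}u_0$. Hence
\begin{equation}\label{G}
\cG(T):=\|g_T\|_{V_T}^2=\sup_{\phi\in V\setminus\{0\}}\frac{(u_0,\phi)_0^2}{\|\phi\|_{V_T}^2}
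=2\int_0^\infty e^{-2t/T}\cE_L(t)\,dt .
\end{equation}
Since $\cE_L$ is nonincreasing, $\cG(T)\asymp\int_0^T\cE_L\,dt$.

Let $[\phi]_r$ be the mean of $\phi$ over $\pa B_r$. By the trace and Poincar\'e
inequalities, it differs from the means over $B_r$ and $B_{2r}\setminus B_r$ by at
most $C\|\nabla\phi\|$. Also,
\begin{equation}\label{circle}
|[\phi]_r-[\phi]_1|^2\le C(\log r)\|\nabla\phi\|^2,\qquad r\ge1 .
\end{equation}
Summing over dyadic annuli, we obtain
$\|(1+|x|)^{-\gamma/2}(\phi-[\phi]_1)\|\le C\|\nabla\phi\|$. Thus \eqref{local} implies
\begin{equation}\label{point}
\big|(u_0,\phi)_0-P\cdot[\phi]_1\big|\le C\|\nabla\phi\|,\qquad\phi\in V .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $R=R(T)$, which tends to $\infty$ with $T$. By \eqref{equiv}, it suffices to show
$\cG(T)\asymp\log R$. From \eqref{point}, \eqref{circle} and \eqref{tr2} with
$U=B_R$, we get for large $T$
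\[
(u_0,\phi)_0^2\le C\Big((\log R)\|\nabla\phi\|^2+\frac{|\phi|_0^2}{m(R)}\Big)
=C(\log R)\|\phi\|_{V_T}^2 .
\]
This is the upper bound. For the lower bound take $\phi=\phi_{R,P}$ in \eqref{G}. By
\eqref{cut}, $\|\phi\|_{V_T}^2\le C/\log R$. Since $\rho_0u_0\in L^1$, we also have
$(u_0,\phi)_0\to|P|^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
The case $\alpha>2$ is contained in Theorem \ref{main1} (i). For the other cases we
use the monotonicity of $E$ in the form
\begin{equation}\label{mono}
\frac1{Kt}\int_t^{Kt}E\,ds\le E(t)\le\frac2t\int_{t/2}^tE\,ds,\qquad K>1 .
\end{equation}
If $\alpha=2$, then $m(R)\asymp\log R$, and Theorem \ref{main3} gives
$\int_0^TE\,dt\asymp T^{1/2}$. Then \eqref{mono} with a large fixed $K$ gives
$E(t)\asymp t^{-1/2}$. In the same way, \eqref{const} implies $E(t)\asymp t^{-1}$. So
it remains to prove \eqref{const} for $0\le\alpha<2$.

We approximate $g_T$ by a truncated Stokeslet. Put $R=T^{1/(2-\alpha)}$, $L=\log R$
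and $b=P/(4\pi)$. Choose $\xi\in C_c^\infty((0,L))$ with $0\le\xi\le1$, $|\xi'|\le C$
and $\xi=1$ on $[1,L-1]$. Let $f(s)=\int_s^\infty\xi$ and $\psi=\Phi[f,b]$. By
\eqref{Phi}, $\psi$ is supported in $B_R$, where $\psi=(L-\log_+|x|)b+O(1)$. The upper
bound for $\rho_0$, \eqref{local} and \eqref{Phi} then give
\begin{equation}\label{psi}
|\psi|_0^2\le CT,\qquad
(u_0,\psi)_0=\frac{|P|^2}{4\pi}L+O(1),\qquad
\|\nabla\psi\|^2=\frac{|P|^2}{4\pi}L+O(1).
\end{equation}
Let $\phi\in V$. In polar coordinates $(r,\vartheta)$ one has
$r\pa_r\phi-\pa_\vartheta\phi^\perp=x\Div\phi+x^\perp\curl\phi$, and hence
$r\frac d{dr}[\phi]_r=[x^\perp\curl\phi]_r$. Using \eqref{Phi}, we obtain
\begin{align*}
\int\nabla\psi:\nabla\phi\,dx=\int\curl\psi\,\curl\phi\,dx
&=-2\int_{1<|x|<R}\frac{b\cdot x^\perp}{|x|^2}\curl\phi\,dx+O(\|\nabla\phi\|)\\
&=P\cdot([\phi]_1-[\phi]_R)+O(\|\nabla\phi\|).
\end{align*}
The lower bound for $\rho_0$ on $B_{2R}\setminus B_R$ implies
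$|[\phi]_R|\le C\|\phi\|_{V_T}$. By \eqref{point} and \eqref{psi}, the $V_T$ inner
product of $g_T-\psi$ with $\phi$ is therefore $O(\|\phi\|_{V_T})$. Hence
$\|g_T-\psi\|_{V_T}\le C$, and
\[
\cG(T)=2(u_0,\psi)_0-\|\psi\|_{V_T}^2+\|g_T-\psi\|_{V_T}^2
=\frac{|P|^2}{4\pi(2-\alpha)}\log T+O(1).
\]
By \eqref{G}, $T\cE_L(T)\le C(\cG(2T)-\cG(T))\le C$. Inserting this bound in
\eqref{G}, we find $\cG(T)=2\int_0^T\cE_L\,dt+O(1)$. Finally,
$\omega(t)=O(t^{-1}\log t)$, so $E-\cE_L$ is integrable by \eqref{diff2}. This proves
\eqref{const}.
\end{proof}

\section*{Appendix}
\renewcommand{\thesection}{A}
\setcounter{theorem}{0}
\setcounter{equation}{0}

We prove the existence assertion of Theorem \ref{main1}. The approximation by
positive densities is the usual one (cf.\ \cite{HSWZ,HSWZ2}). The additional point
is \eqref{energy} for $s>0$. The argument in Step 3 also shows that the strong
solutions of \cite{LSZ,PT,HSWZ} are weak solutions in the sense of
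Definition \ref{def}.

\begin{proposition}
Under \eqref{ass}, problem \eqref{ins} has a weak solution for every $u_0\in H$.
\end{proposition}

\begin{proof}
{\bf Step 1: approximation.}
Take $u_0^n\in\Cs$ with $u_0^n\to u_0$ in $H$. Then take smooth densities
$0<\rho_0^n\le1$, each constant outside a disc, such that $\rho_0^n\to\rho_0$ in
$L^1_{\rm loc}$ and $\int|\rho_0^n-\rho_0|(|u_0^n|+|u_0^n|^2)\,dx\to0$. For such data
\eqref{ins} has a global smooth solution $(\rho^n,u^n,p^n)$ satisfying the energy
equality (see \cite{Dan}). Put $\dot u^n=\pa_tu^n+u^n\cdot\nabla u^n$.

We recall the estimate of \cite[Lemma 3.2]{LSZ}. Multiplication of the momentum
equation by $\dot u^n$ gives
\[
\frac12\frac d{dt}\|\nabla u^n\|^2+\|\sqrt{\rho^n}\dot u^n\|^2
\le C\|\nabla u^n\|_{L^3}^3+\Big|\sum_{i,j}\int p^n\pa_iu_j^n\pa_ju_i^n\,dx\Big|
\le C\|\sqrt{\rho^n}\dot u^n\|\,\|\nabla u^n\|^2 .
\]
The last step uses $\|\nabla^2u^n\|+\|\nabla p^n\|\le C\|\rho^n\dot u^n\|$, the
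Gagliardo--Nirenberg inequality, the embedding $\dot H^1\subset BMO$ and the div--curl
estimate $\|\sum\pa_iu_j^n\pa_ju_i^n\|_{\mathcal H^1}\le C\|\nabla u^n\|^2$ of
\cite{CLMS}. By Young's and Gronwall's inequalities and the energy equality,
\[
\sup_{t>0}t\|\nabla u^n\|^2
+\int_0^\infty t\big(\|\sqrt{\rho^n}\dot u^n\|^2+\|\nabla^2u^n\|^2\big)\,dt\le C
\]
uniformly in $n$. Lemma \ref{transport} (ii) now gives
$\|\sqrt{\rho_0^n}u^n(t)\|\le C$. By \eqref{tr2} for $\rho_0^n$, we conclude that
$\|u^n(t)\|_{H^1(B_R)}\le C_R(1+\|\nabla u^n(t)\|)$ for large $n$.

\smallskip\noindent
{\bf Step 2: passage to the limit.}
Along a subsequence, $u^n\rightharpoonup u$ in
$L^2_{\rm loc}([0,\infty);H^1_{\rm loc})$, and $\rho^n(t)\to\rho(t)$ weakly-$*$,
locally uniformly in $t\ge0$. Also $\rho^n\dot u^n\rightharpoonup F$ in
$L^2(\R^2\times(\tau,\infty))$ for all $\tau>0$. The sequences $\rho^n$ and $\rho^nu^n$
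are bounded in $L^\infty(0,\infty;L^2_{\rm loc})$, and their time derivatives are
bounded in $L^2_{\rm loc}((0,\infty);H^{-1}_{\rm loc})$. So they are relatively compact
in $C((0,\infty);H^{-1}_{\rm loc})$. Pairing them with $u^n$, we obtain first
$\rho^nu^n\rightharpoonup\rho u$ and then
$\rho^nu^n\otimes u^n\rightharpoonup\rho u\otimes u$ for $t>0$. Expanding the square,
we get
\begin{equation}\label{strong}
\rho^n|u^n-u|^2\to0\qquad\text{in }L^1_{\rm loc}(\R^2\times(0,\infty)).
\end{equation}
By the energy bound, the contribution of $(0,\tau)$ to the right-hand side of
\eqref{weak} is small with $\tau$, uniformly in $n$. Thus the limit satisfies the first
line of \eqref{ins} and \eqref{weak}. Moreover, $E(t)\le E(0)$ for almost every $t$.

\smallskip\noindent
{\bf Step 3: the energy balance.}
By \eqref{strong} and the local $L^4$ bound for $u^n$, the identity
\begin{equation}\label{locen}
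\pa_t(\rho|u|^2)+\Div(\rho|u|^2u)=2F\cdot u,\qquad t>0,
\end{equation}
is inherited from the approximations. For test fields $\phi$ supported in $\{t>\tau\}$
we have $|\iint F\cdot\phi|^2\le C_\tau\iint\rho|\phi|^2$. Hence $F=\sqrt\rho\,g$ with
$g\in L^2(\R^2\times(\tau,\infty))$. For almost every $t$,
\[
\int F\cdot\phi\,dx=-\int\nabla u:\nabla\phi\,dx,\qquad\phi\in\Cs .
\]
By Proposition \ref{dense} and Lemma \ref{transport} (ii), this extends to $\phi\in V$,
and in particular to $\phi=u(t)$.

Finally, $\nabla u\in L^2_{\rm loc}((0,\infty);L^4)$, so Morrey's inequality gives
$u/(1+|x|)\in L^2_{\rm loc}((0,\infty);L^\infty)$. If we integrate \eqref{locen} against
a cut-off function at radius $R$, the flux term therefore tends to $0$ as $R\to\infty$.
We obtain $E'=-2\|\nabla u\|^2$ in distributions on $(0,\infty)$. Together with
$E\le E(0)$, this proves \eqref{energy}.
\end{proof}

\end{document}
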